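# Adaptive estimation in the symmetric location model in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The center of an unknown symmetric density can be estimated, asymptotically, as well as if the density were known. We determine how much of this survives when the dimension $d$ grows with the sample size $n$. For centrally symmetric log-concave densities with bounded condition number, the minimax relative excess risk over the Cramér–Rao bound is of exact order $\min\{1,\log(e+d/\log n)/\log n\}$ for all $n\le e^{cd}$. Uniform adaptation is possible if and only if $n$ is superpolynomial in $d$, although $n\to\infty$ suffices when the density is known. An untruncated one step estimator, computable in polynomial time, attains this rate. Under symmetry and log-concavity alone, adaptation fails once $d\ge C\log n$: not knowing the density can multiply the risk by a factor of order $n/(\log n)^2$.

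## 1. Introduction

Suppose we observe $n$ independent vectors in $\mathbb R^d$ with density $g(\cdot-\theta)$, where $g$ is even and unknown. Stein (1956) noticed that ignorance of $g$ does not reduce the information on $\theta$. An estimator that attains the information bound of the known-$g$ model is called adaptive. For $d=1$, such estimators were found by van Eeden (1970), Stone (1975) and Sacks (1975); Bickel (1982) gave a general theory. Laha (2021) showed that log-concavity simplifies the construction. Her one step estimators use shape-constrained score estimates, need only a truncation parameter, and are adaptive when the score is Lipschitz.

More recent work asks how many observations adaptation requires. For $d=1$, Gupta, Lee and Price (2023) attain a smoothed Fisher information bound up to a factor $1+O(n^{-1/13})$ at fixed confidence. Following Compton and Valiant (2025), Wang and Gao (2026) construct one estimator that matches the known-density rate, up to a universal constant, at every univariate symmetric log-concave density. On the line, therefore, adaptation is cheap even in finite samples.

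These results do not say what happens when $d$ is large. Efficient estimation entails estimating the influence function (Klaassen, 1987), and the fixed-dimension rate for a Lipschitz score is $n^{-2/(d+4)}$ up to logarithms (Wibisono, Wu and Yang, 2024). This suggests that exponentially many observations are needed. On the other hand, the shape constraint might prevent that.

We answer the question for the standard class of strongly log-concave densities with Lipschitz score. Coming within a factor $1+\varepsilon$ of the Cramér–Rao bound takes $d^{\Theta(1/\varepsilon)}$ observations. The exponential cost is avoided, but no polynomial sample size gives full efficiency. We also show that the bound on the condition number cannot be dropped, and that the theorem of Wang and Gao has no analogue in dimension $C\log n$. To our knowledge, these are the first matching bounds for Stein's problem in growing dimension.

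Several ingredients come from earlier work. Our estimator is of the type introduced by Newey (1988), who used a growing number of moment conditions; it can also be derived by score matching (Hyvärinen, 2005). Its bias is controlled by a polynomial approximation inequality announced by Bizeul and Klartag. Proofs appear in arXiv:2612.44755 and arXiv:2612.27425, and the latter also studies the difficulty of learning scores. We claim no novelty for that inequality. Our lower bounds use a double envelope in the spirit of Lasry and Lions (1986), and random polytopes in the spirit of Nazarov (2003).

### 1.1. Notation and terminology

We write $|\cdot|$ for the Euclidean norm, $\preceq$ for the order on symmetric matrices, and $\gamma$ for the standard Gaussian measure. Matrix norms are operator norms unless marked HS. The letters $c,C$ denote positive absolute constants that may change between occurrences. For an estimator $\hat\theta$, put $\mathrm{MSE}(\hat\theta)=E(\hat\theta-\theta)(\hat\theta-\theta)^T$. Throughout, $n\ge2$ and
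$$\rho=\rho(n,d)=\min\Big\{1,\ \frac{\log(e+d/\log n)}{\log n}\Big\}.$$
Thus $\rho\to1/t$ when $n=d^t$, $t\geq 1$ and $d\to\infty$.

### 1.2. Problem set up

We observe $X_i=\theta+Z_i$, $i\le n$, where the $Z_i$ are i.i.d. copies of a vector $Z$ with even log-concave density $g=e^{-V}$. Let $\Sigma_g$ be its covariance and $\mathcal I_g=E\nabla V(Z)\nabla V(Z)^T$ its Fisher information, when finite.

**Assumption A.** For some positive definite matrix $H$, we have $H\preceq\nabla^2V\preceq\kappa H$. That is, both $V-\frac12x^THx$ and $\frac\kappa2x^THx-V$ are convex.

Let $\mathcal G(d,\kappa)$ be the class of even densities satisfying Assumption A. Neither $H$ nor $\kappa$ is known to our estimator. In coordinates where $H=\mathrm{Id}$, integration by parts and Fact 1 of Appendix E give
$$\mathrm{Id}\preceq\Sigma_g^{-1}\preceq\mathcal I_g=E\nabla^2V(Z)\preceq\kappa\,\mathrm{Id}.\tag{1}$$
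The *price of adaptation* is
$$R(n,d,\kappa)=\inf_{\hat\theta}\ \sup_{\theta\in\mathbb R^d,\ g\in\mathcal G(d,\kappa)}\frac{nE|\hat\theta-\theta|^2}{\operatorname{tr}\mathcal I_g^{-1}}-1 .$$
The denominator is the right benchmark, because it is essentially attainable in every dimension when $g$ is known.

**Proposition 1.** *For $g\in\mathcal G(d,\kappa)$, the Pitman estimator $\theta^*$ based on $g$ satisfies*
$$\mathrm{MSE}(\theta^*)\preceq E\Big[\Big(\sum_{i=1}^n\nabla^2V(Z_i)\Big)^{-1}\Big]\preceq\frac{1+\kappa/n}{n}\,\mathcal I_g^{-1}.$$

Section 2 treats the estimator and Section 3 the lower bounds. All proofs are in the appendix.

## 2. One step estimator

Fix an odd integer $k$. Let $\varphi$ be the vector of monomials of odd degree at most $k$, and $\nabla\varphi$ its Jacobian. With $Y_i=X_i-\bar X$, set
$$\hat M=\frac1n\sum_i\varphi(Y_i)\varphi(Y_i)^T,\qquad \hat G=\frac1n\sum_i\nabla\varphi(Y_i).$$
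We estimate $\nabla V$ by $\tilde\psi=\hat G^T\hat M^{-1}\varphi$, and the information by $\hat J=n^{-1}\sum_i\tilde\psi(Y_i)\tilde\psi(Y_i)^T=\hat G^T\hat M^{-1}\hat G$. The one step estimator is
$$\tilde\theta_n=\bar X+\hat J^{-1}\frac1n\sum_i\tilde\psi(Y_i),$$
with $\tilde\theta_n=\bar X$ if $\hat M$ is singular. It is unchanged if $\varphi$ is replaced by another basis of the same space, and it is affine equivariant. It uses neither truncation nor sample splitting.

The population quantities are $M=E\varphi\varphi^T$, $G=E\nabla\varphi$, $\psi_k=G^TM^{-1}\varphi$ and $J_k=G^TM^{-1}G$. We have
$$v^TJ_kv=\max_p\ \frac{(E\,\partial_vp(Z))^2}{E\,p(Z)^2},\tag{2}$$
where $p$ ranges over nonzero odd polynomials of degree at most $k$. Hence $J_k\succeq J_1=\Sigma_g^{-1}$. When $\mathcal I_g$ is finite, integration by parts shows that $\psi_k$ is the $L_2(g)$ projection of $\nabla V$ on polynomial maps of degree at most $k$.

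### 2.1. Main result

The first theorem does not need Assumption A.

**Theorem 1.** *There is an absolute constant $a>0$ with the following property. Let $g$ be any even log-concave density on $\mathbb R^d$, and suppose*
$$2^k\binom{d+k}{k}\le n^a.\tag{3}$$
*Then for every $u\in\mathbb R^d$,*
$$nE\Big\langle u,\ \tilde\theta_n-\theta-\frac1n\sum_iJ_k^{-1}\psi_k(Z_i)\Big\rangle^2\le n^{-1/2}\,u^TJ_k^{-1}u .$$
*In particular, $n\,\mathrm{MSE}(\tilde\theta_n)\preceq(1+3n^{-1/4})J_k^{-1}\preceq(1+3n^{-1/4})\Sigma_g$.*

From now on we use the largest odd $k=k_n$ satisfying (3), and $k_n=1$ if there is none. For $k=1$ the estimator is $\bar X$ and the conclusion of Theorem 1 is trivial. The degree depends only on $(n,d)$, and the computation takes a number of arithmetic operations polynomial in $n$ and $d$.

**Theorem 2.** *For every $g\in\mathcal G(d,\kappa)$ we have $n\,\mathrm{MSE}(\tilde\theta_n)\preceq4\kappa\,\mathcal I_g^{-1}$. If $\kappa\rho\le c$, then*
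$$n\,\mathrm{MSE}(\tilde\theta_n)\preceq(1+C\kappa\rho)\,\mathcal I_g^{-1}.$$
*Consequently $R(n,d,\kappa)\le C\kappa^2\rho$ for all $n$ and $d$.*

**Remark.** Suppose only that $\nabla^2V\succeq\mathrm{Id}$, and let $g_r=g*N(0,r^2\mathrm{Id})$. By Fact 1, $g_r\in\mathcal G(d,1+r^{-2})$. Smoothing the polynomial in (2) shows that $J_k(g)\succeq J_k(g_r)$. Hence the second bound of Theorem 2, and its proof, apply with $\mathcal I_{g_r}$ in place of $\mathcal I_g$ and $\kappa=1+r^{-2}$. This is a high-dimensional counterpart of the smoothed bound of Gupta, Lee and Price.

## 3. Lower bounds

No estimator improves on the rate in Theorem 2.

**Theorem 3.** *For each $\kappa>1$ there is $c_\kappa>0$ such that, whenever $2\le n\le e^{c_\kappa d}$,*
$$R(n,d,\kappa)\ge c\,\min\{\kappa-1,1\}^2\,\rho(n,d).$$

**Corollary 1.** *Fix $\kappa>1$, and let $n\to\infty$ with $d=d_n$ arbitrary. Then $R(n,d,\kappa)\to0$ if and only if $\log d/\log n\to0$. In that case, for any sequences $g=g_n\in\mathcal G(d,\kappa)$ and $u=u_n\ne0$,*
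$$\frac{\sqrt n\,\langle u,\tilde\theta_n-\theta\rangle}{(u^T\mathcal I_g^{-1}u)^{1/2}}\to_dN(0,1).$$

Theorems 2 and 3 also give the sample complexity stated in the introduction. For fixed $\kappa$, small $\varepsilon$ and large $d$, we have $R\le\varepsilon$ when $\log n\ge C'\varepsilon^{-1}\log d$, and $R>\varepsilon$ when $\log n\le c'\varepsilon^{-1}\log d$. Here $c',C'$ depend only on $\kappa$.

The last theorem shows what happens when $\kappa$ is large.

**Theorem 4.** *Suppose $2\le n\le e^{cd}$ and $\kappa\ge C\log n$. There is a family $\mathcal F\subset\mathcal G(d,\kappa)$ with the following properties.*

*(A) Every $g\in\mathcal F$ satisfies $\Sigma_g\preceq2\,\mathrm{Id}$ and $\mathcal I_g\succeq c\sqrt{\kappa/\log n}\,\mathrm{Id}$.*

*(B) Every estimator satisfies $\sup_{\theta,\,g\in\mathcal F}E|\hat\theta-\theta|^2\ge c\,d/n$. Hence $1+R(n,d,\kappa)\ge c\sqrt{\kappa/\log n}$.*

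*(C) If $n\ge C$, then for a suitable $\kappa$ of order $n^2/(\log n)^3$, the Pitman estimator based on any $g\in\mathcal F$ has $E|\theta^*-\theta|^2\le C\,d(\log n)^2/n^2$.*

Thus the sample mean is minimax rate optimal on $\mathcal F$, while each member of $\mathcal F$, if known, could be located at nearly the rate of a uniform distribution. Since (C) concerns an actual estimator, the gap is not an artifact of an unattainable information bound.

## 4. Discussion

For each fixed $\kappa$, Theorems 2 and 3 determine the price of adaptation up to constants in the whole range $n\le e^{c_\kappa d}$. They do not determine its dependence on $\kappa$. For example, by Theorems 2 and 4, the logarithm of the sample size needed for a fixed constant-factor guarantee lies between $c\min(\kappa,d)$ and $C\kappa\log(ed)$. We also do not know whether the lower bound on $\nabla^2V$ in Theorem 2 can be replaced by a bound on the covariance. Finally, we have not computed the constant $a$ in (3), so the choice of degree is a theoretical one.

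# Appendix

Each proof is followed by its auxiliary lemmas. Standard results are collected in Appendix E. In Appendices A and B, $\|p\|$ is the $L_2(g)$ norm of a function $p$, and $\mathcal P_k$ is the space of polynomials of degree at most $k$.

## A. Proof of Theorem 1

By equivariance, assume $\theta=0$ and $\Sigma_g=\mathrm{Id}$. Let $\mathbb P_n$ be the empirical measure. Put
$$\Lambda=2^k\dim\mathcal P_k\ge4,\qquad\eta=n^{-2/5},\qquad L=Ck^2d,$$
with $L$ as in Lemma 1 below. Then $L\le\Lambda^C$. By (3), any fixed power of $\Lambda$ is at most $n^{1/100}$ if $a$ is small enough.

Take $\varphi$ orthonormal in $L_2(g)$, so that $M=\mathrm{Id}$ and $J_k=G^TG$. By (2) and Lemma 1, $\mathrm{Id}\preceq J_k\preceq L^2\,\mathrm{Id}$. The matrix $K=J_k^{-1}G^T$ satisfies $KG=\mathrm{Id}$ and $\|K\|\le1$. We must bound $r_n=\tilde\theta_n-K\mathbb P_n\varphi$.

**First step: a good event.** Let $\Omega$ be the event that
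$$|\mathbb P_n(pq)-E\,pq|\le\eta\|p\|\|q\|\quad\text{for all }p,q\in\mathcal P_k.$$
Consider the empirical Gram matrix of an orthonormal basis of $\mathcal P_k$. By Fact 2 and the Marcinkiewicz–Zygmund inequality, each centered entry has $L_{40}$ norm at most $\Lambda^Cn^{-1/2}$. Summing over the entries and using Markov's inequality gives $P(\Omega^c)\le\Lambda^Cn^{-4}$.

**Second step: expansion on $\Omega$.** Write $\delta=\bar X$. Taking $p$ linear and $q=1$ shows $|\delta|\le\eta$. Similarly $|\mathbb P_n\varphi|\le\eta$. For $p\in\mathcal P_k$ we have $p(\cdot-\delta)=\sum_j(-\partial_\delta)^jp/j!$, so Lemma 1 gives
$$\|p(\cdot-\delta)-p\|\le2L\eta\|p\|,\qquad\|p(\cdot-\delta)-p+\partial_\delta p\|\le L^2\eta^2\|p\|.$$
Apply these bounds and the definition of $\Omega$ to $p=b^T\varphi$ and $\partial_vp$, for unit vectors $b,v$. This yields
$$\hat M=\mathrm{Id}+O(L\eta),\qquad\hat G=G+O(L^2\eta),$$
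$$\bar\varphi:=\mathbb P_n\varphi(\cdot-\delta)=\mathbb P_n\varphi-G\delta+O(L^2\eta^2).$$
Therefore $\hat J=J_k+O(L^3\eta)$, and $\hat K:=\hat J^{-1}\hat G^T\hat M^{-1}=K+O(L^4\eta)$. Since $|\bar\varphi|=O(L\eta)$,
$$\tilde\theta_n=\delta+\hat K\bar\varphi=\delta+K(\mathbb P_n\varphi-G\delta)+O(L^5\eta^2)=K\mathbb P_n\varphi+O(L^5\eta^2).$$

**Third step: the complement of $\Omega$.** Let $\hat\Sigma$ be the sample covariance. If $\hat M$ is nonsingular, the empirical version of (2) gives $\hat J\succeq\hat\Sigma^{-1}$. By Cauchy–Schwarz,
$$\langle u,\hat K\bar\varphi\rangle^2\le u^T\hat K\hat M\hat K^Tu=u^T\hat J^{-1}u\le u^T\hat\Sigma u .$$
So in all cases $\langle u,\tilde\theta_n\rangle^2\le4\,\mathbb P_n\langle u,\cdot\rangle^2$. Fact 2 now gives $E\langle u,r_n\rangle^4\le\Lambda^C|u|^4$, and hence $E[\langle u,r_n\rangle^2;\Omega^c]\le\Lambda^Cn^{-2}|u|^2$.

Combining the last two steps,
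$$nE\langle u,r_n\rangle^2\le\Lambda^Cn^{-3/5}|u|^2\le\Lambda^CL^2n^{-3/5}\,u^TJ_k^{-1}u\le n^{-1/2}\,u^TJ_k^{-1}u.$$
The final assertion follows because $K\mathbb P_n\varphi$ has mean zero and covariance $J_k^{-1}/n$. ∎

### A.1. Auxiliary lemma

**Lemma 1.** *If $g$ is even and log-concave with $\Sigma_g=\mathrm{Id}$, then $\||\nabla p|\|\le Ck^2d\,\|p\|$ for all $p\in\mathcal P_k$.*

*Proof.* The maximum of $g$ is at $0$. Fix $y$ with $g(y)>0$, and put $w=\log(g(0)/g(y))$ and $t_0=1/(2(d+w))$. For $0\le t\le t_0$, log-concavity gives $g((1-t)x+ty)\ge e^{-tw}g(x)$. A change of variables yields
$$\int p((1-t)x+ty)^2g(x)\,dx\le e^{tw}(1-t)^{-d}\|p\|^2\le e\|p\|^2 .$$
The map $t\mapsto p((1-t)\cdot+ty)$ is an $L_2(g)$-valued polynomial of degree at most $k$. Apply Markov's inequality for polynomials on $[0,t_0]$ to its linear functionals. At $t=0$ this gives
$$\|\langle\nabla p,\,y-\cdot\rangle\|\le Ck^2(d+w)\|p\|.$$
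Subtracting the same bound at $-y$ gives $\|\langle\nabla p,y\rangle\|\le Ck^2(d+w)\|p\|$.

Now square and integrate over $y\sim g$. The left side becomes $\||\nabla p|\|^2$. On the right, $Ew^2\le Cd^2$, because $Ee^{w/2}=\int\sqrt{g(0)g(y)}\,dy\le\int g(y/2)\,dy=2^d$. ∎

## B. Proofs of Theorem 2, Proposition 1 and Corollary 1

We work in coordinates where $H=\mathrm{Id}$.

*Proof of Theorem 2.* The first bound follows from Theorem 1 and (1).

For the second, apply Lemma 2 below to $F=\langle u,\nabla V\rangle$, whose projection on $\mathcal P_k$ is $\langle u,\psi_k\rangle$:
$$u^T(\mathcal I_g-J_k)u\le\frac4{k+2}E|\nabla^2V\,u|^2\le\frac{4\kappa}{k+2}\,u^T\mathcal I_gu.\tag{4}$$

Next we show $k_n+2\ge c/\rho$. We may assume $\rho<1$. The logarithm of the left side of (3) is at most $k\log(2e(1+d/k))$, which increases in $k$. With $\ell_0=\log(e+d/\log n)$ and $k=c/\rho$, we have $1+d/k\le e^{2\ell_0}/c$. The logarithm is then at most $c(2+\log(2e/c))\log n$, which is below $a\log n$ for small $c$. This proves the claim.

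Since also $n^{-1/4}\le C\rho$, the second bound follows from (4) and Theorem 1. Finally, if $\kappa\rho>c$ then $4\kappa\le C\kappa^2\rho$, which gives the bound on $R$. ∎

*Proof of Proposition 1.* Let $\mathcal D=(Z_i-Z_1)_{i\ge2}$. Then $\theta^*-\theta=Z_1-E[Z_1\mid\mathcal D]$. Given $\mathcal D$, the negative log-density of $Z_1$ has Hessian $\sum_i\nabla^2V(Z_i)$. Fact 1 gives the first inequality.

For the second, write $\mathcal I=\mathcal I_g$, $\bar H=n^{-1}\sum_i\nabla^2V(Z_i)$ and $A=\bar H-\mathcal I$. Then
$$\bar H^{-1}=\mathcal I^{-1}-\mathcal I^{-1}A\mathcal I^{-1}+\mathcal I^{-1}A\bar H^{-1}A\mathcal I^{-1}.$$
Take expectations, using $EA=0$, $\bar H^{-1}\preceq\mathrm{Id}$ and $EA^2\preceq\kappa\mathcal I/n$. ∎

*Proof of Corollary 1.* If $\log d/\log n\to0$ then $\rho\to0$, and Theorem 2 applies. The lower bound $R\ge0$ follows from Fact 3. Otherwise, along a subsequence, $n\le e^{c_\kappa d}$ and $\rho$ is bounded away from zero, so Theorem 3 applies.

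For the limit law, use the expansion in Theorem 1. By Fact 2 and (3), its standardized summands have fourth moment at most $C^{k}\le n^{1/2}$ for large $n$, so Lyapunov's theorem applies. By (4), $u^TJ_k^{-1}u/u^T\mathcal I_g^{-1}u\to1$. ∎

### B.1. Auxiliary lemma

The next lemma is the known approximation inequality mentioned in the introduction. For completeness we derive it, with a non-optimal constant, from the heat flow identities of Klartag and Putterman.

**Lemma 2.** *Suppose $g=e^{-V}$ is even and $\nabla^2V\succeq\mathrm{Id}$. For Lipschitz $F$,*
$$\min_{p\in\mathcal P_k}\|F-p\|^2\le\frac{4}{k+2}\,E|\nabla F(Z)|^2.$$

*Proof.* Let $h\ne0$ be the residual of the projection of $F$. Let $Y_s$ be $Z$ plus independent $N(0,s\,\mathrm{Id})$ noise, with density $e^{-V_s}$. Define $h_s(y)=E[h(Z)\mid Y_s=y]$, and define $F_s$ likewise. Put
$$N(s)=Eh_s(Y_s)^2>0,\qquad\mathcal E(s)=E|\nabla h_s(Y_s)|^2.$$
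Section 2 of Klartag and Putterman (2021) proves, for a class of functions including those of polynomial growth in our setting, that
$$N'=-\mathcal E,\qquad\mathcal E'\le-\mathcal E^2/N-E\langle\nabla^2V_s\nabla h_s,\nabla h_s\rangle.$$
By Fact 1, $\nabla^2V_s\succeq\mathrm{Id}/(1+s)$. Hence $r(s)=(1+s)\mathcal E/N$ is non-increasing.

Jensen's inequality gives $Ee^{\langle y,Z\rangle/s-|Z|^2/2s}\ge e^{-d/2s}$. Integrating out $y$, we get, for an independent copy $Z'$ of $Z$,
$$N(s)\le e^{d/2s}E\big[h(Z)h(Z')e^{\langle Z,Z'\rangle/s}\big]=O(s^{-k-1})\quad\text{as }s\to\infty,$$
because $h\perp\mathcal P_k$. As $(\log N)'=-r/(1+s)$, monotonicity forces $r\ge k+1$ everywhere. Thus $N(s)\le\|h\|^2(1+s)^{-k-1}$. Integration by parts then gives $\int_0^\infty\mathcal E(s)(1+s)^{k/2}ds\le2\|h\|^2$.

Since $\nabla F_s=\operatorname{Cov}(F(Z),Z\mid Y_s)/s$, Fact 1 gives $E|\nabla F_s|^2\le(1+s)^{-2}E|\nabla F|^2$. Polarizing the identity $N'=-\mathcal E$ and using Cauchy–Schwarz,
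$$\|h\|^2=E\,hF=\int_0^\infty E\langle\nabla h_s,\nabla F_s\rangle\,ds\le\Big(2\|h\|^2\cdot\frac{2}{k+2}\,E|\nabla F|^2\Big)^{1/2}.\qquad∎$$

## C. Proof of Theorem 3

We perturb a Gaussian potential by a random field of degree $k\asymp1/\rho$. The field adds information of order $d/k$, but the data cannot recover its gradient, even at the sample points.

Decreasing $\kappa$ if necessary, assume $\kappa=1+2\lambda$, where $\lambda$ is at most a small absolute constant. Since $e^{c_\kappa d}\ge2$, choosing $c_\kappa$ small makes $d$ as large as we need.

**The prior.** Let $k$ be even with $4\le k\le d$, and let $\xi$ be a standard Gaussian element of $(\mathbb R^d)^{\otimes k}$. Let $\beta$ be a small absolute constant. Put $Q(x)=|x|^2/2$, $\omega_x=x/|x|$, and
$$\alpha=\frac{\beta\lambda}{k\sqrt d},\qquad\Phi(x)=\alpha|x|^2\omega_x^{\otimes k},\qquad W_\xi(x)=\langle\xi,\Phi(x)\rangle .$$
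Lemma 3 below supplies even potentials $V_\xi$, with $\mathrm{Id}\preceq\nabla^2V_\xi\preceq\kappa\,\mathrm{Id}$, which agree with $(1+\lambda)Q+W_\xi$ at typical points. Let $g_\xi\propto e^{-V_\xi}$ have covariance $\Sigma_\xi$ and information $\mathcal I_\xi$. Given $\xi$, let $X=(X_1,\dots,X_n)$ be i.i.d. from $g_\xi$. Expectations below are under this joint law.

**First step: the good event and the choice of $k$.** Let $P_x$ be the projection onto $x^\perp$. Define the linear map $B_x$ by $B_x\xi=P_x\nabla W_\xi(x)$; it has norm $\alpha\sqrt k|x|$. For fixed $x$, the squared tangential and radial parts of $\nabla W_\xi(x)$ are distributed as $\alpha^2k|x|^2\chi^2_{d-1}$ and $4\alpha^2|x|^2\chi_1^2$. Put
$$\sigma^2=\alpha^2kd^2=\beta^2\lambda^2d/k\ge\beta^2\lambda^2.$$
Call $(\xi,x)$ *good* if $\xi$ lies in the set $A_x$ of Lemma 3 and
$$d/2\le|x|^2\le2d,\qquad|B_x\xi|^2\ge\sigma^2/4,\qquad|\nabla W_\xi(x)|^2\le6\sigma^2.$$
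If $x\sim\gamma$ is independent of $\xi$, then Lemma 3 and chi-square tail bounds show that the pair is bad with probability at most $Ce^{-c_0d}$. Here $c_0$ is absolute.

Since $Q\le V_\xi\le\kappa Q$, the density of $g_\xi$ with respect to $\gamma$ is at most $\kappa^{d/2}\le e^{\lambda d}$. Take $\lambda\le c_0/4$. By Cauchy–Schwarz,
$$E\big[F(\xi,X_1);\ (\xi,X_1)\text{ bad}\big]\le d^Ce^{-c_0d/4}\tag{5}$$
when $F$ is $|B_x\xi|^2$ or a fixed nonnegative power of $|x|$. Also, Fact 1 applied given $(\xi,X_1)$ gives
$$E\big[\langle\omega_{X_1},\omega_{X_2}\rangle^{2k-2};\ |X_2|^2\ge d/2\big]\le(C_0k/d)^{k-1}.\tag{6}$$
Put $\varepsilon_0=(C_0k/d)^{k-1}+e^{-c_0d/4}$.

Choose the even integer $k$ in $[C_1/\rho,\,C_1/\rho+2]$, where $C_1$ is a large absolute constant. Write $\ell=\log n$. Then $k\le4C_1\ell$, so for small $c_\kappa$ we have $k\le d$ and $d/(C_0k)\ge(e+d/\ell)^{1/2}$. Hence
$$(k-1)\log\frac d{C_0k}\ge\frac{C_1}4\max\{\ell,\log(e+d/\ell)\}\ge\frac{C_1}{16}\log(nd).$$
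Thus $\varepsilon_0\le2(nd)^{-C_1/16}$ for small $c_\kappa$. Every error term below is at most $(nd)^{C}\varepsilon_0^{1/4}$, with $C$ independent of $C_1$. We fix $C_1$ so that these terms are at most $1/d$, and we denote them by $o(1)$.

**Second step: the score cannot be learned.** Let $D_i$ be the gradient of $\xi\mapsto V_\xi(X_i)$, and let $\bar D=E[D_i\mid\xi]$. By Lemma 3, $D_i$ exists almost surely, $|D_i|\le|X_i|^2$, and $D_i=\Phi(X_i)$ when $(\xi,X_i)$ is good. Direct calculation gives
$$\langle\Phi(x),\Phi(y)\rangle=\alpha^2|x|^2|y|^2\langle\omega_x,\omega_y\rangle^k,$$
$$B_x\Phi(y)=\alpha^2k|x||y|^2\langle\omega_x,\omega_y\rangle^{k-1}P_x\omega_y .$$
In particular $B_x\Phi(x)=0$. Write $B=B_{X_1}$. From (5) and (6),
$$E|BD_1|^2+E|BD_2|^2+E\langle D_1,D_2\rangle^2\le d^C\varepsilon_0.\tag{7}$$
By Jensen's inequality, $E|B\bar D|^2\le E|BD_2|^2$.

The posterior density of $\xi$ is a Gaussian density times the exponential of a Lipschitz function. Its logarithmic gradient is $-\xi-\sum_i(D_i-\bar D)$ almost everywhere, and so has posterior mean zero. Since $B$ is a function of $X$,
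$$E[B\xi\mid X]=-\sum_iE[B(D_i-\bar D)\mid X].$$
By (7), the right side is $o(1)$ in $L_2$.

On the good event, $P_{X_1}\nabla V_\xi(X_1)=B\xi$. Let $S_i=E[\nabla V_\xi(X_i)\mid X]$. Using (5) and $|\nabla V_\xi(x)|\le\kappa|x|$, we conclude that $E|P_{X_1}S_1|^2=o(1)$. Therefore
$$m:=E|\nabla V_\xi(X_1)-S_1|^2\ge E|P_{X_1}\nabla V_\xi(X_1)|^2-o(1)\ge\sigma^2/5.\tag{8}$$

**Third step: the information bound.** Rotation invariance gives $E\Sigma_\xi=s\,\mathrm{Id}$, with $1/\kappa\le s\le1$. Differentiating $\Sigma_\xi$ in $\xi$ and applying the Gaussian Poincaré inequality,
$$E\|\Sigma_\xi-s\,\mathrm{Id}\|_{HS}^2\le E\big[\langle X_1X_1^T-\Sigma_\xi,\ X_2X_2^T-\Sigma_\xi\rangle\langle D_1,D_2\rangle\big]\le d^C\varepsilon_0^{1/2}.$$
Thus $e_\xi=\|\Sigma_\xi^{-1}-s^{-1}\mathrm{Id}\|$ satisfies $d\,Ee_\xi=o(1)$.

Put $\Delta=E\operatorname{tr}\mathcal I_\xi-d/s$. Since $E\langle X_1,\nabla V_\xi(X_1)\rangle=d$,
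$$\Delta=\min_{b\in\mathbb R}E|\nabla V_\xi(X_1)-bX_1|^2\le6\sigma^2+o(1)\le7\sigma^2,\tag{9}$$
where we took $b=1+\lambda$.

Write an eigenvalue of $\mathcal I_\xi$ as $\iota=1/s+t$. By (1), $\iota\geq1$, $|t|\le2\lambda$ and $t\ge-e_\xi$. Hence
$$\frac1\iota=s-s^2t+\frac{s^2t^2}\iota\le s-s^2t+2\lambda s^2(t+2e_\xi).$$
Summing over eigenvalues gives
$$E\operatorname{tr}\mathcal I_\xi^{-1}\le ds-s^2(1-2\lambda)\Delta+o(1).\tag{10}$$

**Fourth step: the Bayes risk.** Let $p$ be the marginal density of $X$. It is positive and $C^1$, and $S_i=-\nabla_{x_i}\log p$. Since $p$ is even in each argument separately, the $S_i$ are orthogonal. So in the location family $p(x_1-\theta,\dots,x_n-\theta)$, the information has trace
$$nE|S_1|^2=n(E\operatorname{tr}\mathcal I_\xi-m)=n(d/s+\Delta-m).$$
By Fact 3 and the convexity of $y\mapsto1/y$, every estimator satisfies
$$\sup_\theta\ nE|\hat\theta-\theta|^2\ge\frac{d^2}{d/s+\Delta-m}\ge ds-s^2(\Delta-m),$$
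where the risk is averaged over $\xi$. By (8)–(10), the right side exceeds $E\operatorname{tr}\mathcal I_\xi^{-1}$ by at least
$$s^2(m-2\lambda\Delta)-o(1)\ge\sigma^2/20,$$
provided $\lambda\le1/200$. Since $\operatorname{tr}\mathcal I_\xi^{-1}\le d$, it follows that
$$R(n,d,\kappa)\ge\frac{\sigma^2}{20d}=\frac{\beta^2\lambda^2}{20k}\ge c\lambda^2\rho.\qquad∎$$

### C.1. Auxiliary lemma

**Lemma 3.** *If $\beta$ is small enough, there are even functions $V_\xi$ with the following properties.*

*(A) $V_\xi(0)=0$, $\mathrm{Id}\preceq\nabla^2V_\xi\preceq\kappa\,\mathrm{Id}$, and $V_{O^{\otimes k}\xi}(Ox)=V_\xi(x)$ for orthogonal $O$.*

*(B) $|V_\xi(x)-V_{\xi'}(x)|\le|x|^2|\xi-\xi'|$.*

*(C) For each $x\ne0$ there is an open set $A_x$ with $P(\xi\notin A_x)\le e^{-2d}$. For $\xi\in A_x$, the functions $V_\xi$ and $(1+\lambda)Q+W_\xi$ have the same value and gradient at $x$.*

*Proof.* Drop the subscript $\xi$. Let $W^\circ$ be $W$ truncated to $[-\lambda Q/2,\lambda Q/2]$, and write $\operatorname{conv}$ for the largest convex minorant. Define
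$$F_1=\lambda Q-W^\circ,\qquad F_2=2\lambda Q-\operatorname{conv}F_1,\qquad V=Q+\operatorname{conv}F_2 .$$
The functions $F_1,F_2$ and their convex minorants all lie between $\lambda Q/2$ and $3\lambda Q/2$.

(A) We have $F_2(y+z)+F_2(y-z)-2F_2(y)\le2\lambda|z|^2$. This passes to $\operatorname{conv}F_2$: if $y=\sum t_iy_i$ is a convex combination, then $\operatorname{conv}F_2(y\pm z)\le\sum t_iF_2(y_i\pm z)$. Hence $0\preceq\nabla^2\operatorname{conv}F_2\preceq2\lambda\,\mathrm{Id}$. The remaining assertions are immediate.

(B) Suppose $F,F'$ lie between $\lambda Q/2$ and $3\lambda Q/2$, and $|F-F'|\le\epsilon Q$. Then $F'\le(1+2\epsilon/\lambda)F$ and vice versa, so $|\operatorname{conv}F-\operatorname{conv}F'|\le3\epsilon Q$. Apply this twice, starting from $\epsilon=2\alpha|\xi-\xi'|$, and use $9\alpha\le1$.

(C) Let $A_x=\{\xi:\|\xi\|_x<\lambda/4\}$, where $\|\cdot\|_x$ is the seminorm
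$$\|\xi\|_x=\sup_{y\ne x}\frac{|W(y)-W(x)-\langle\nabla W(x),y-x\rangle|}{|y-x|^2}.$$
Take $\xi\in A_x$. Letting $y\to\infty$ along rays shows $|W|\le\lambda Q/2$, so $W^\circ=W$. Moreover, $\lambda Q-W$ and $\lambda Q+W$ lie above their tangent planes $l_1$ and $l_2$ at $x$. Thus $l_1\le\operatorname{conv}F_1\le\lambda Q-W$. This gives $F_2\ge\lambda Q+W\ge l_2$, with equality at $x$. Hence $\operatorname{conv}F_2\ge l_2$, with equality at $x$. As $\operatorname{conv}F_2$ is differentiable, $l_2$ is its tangent plane there. This proves the claim on values and gradients.

It remains to bound the probability. By homogeneity assume $|x|=1$. We first claim that for unit $v$ and $y\ne0$,
$$\|\nabla^2\Phi(y)\|\le\mathsf M:=C\alpha k,\qquad|\partial_v^3\Phi(y)|\le C\alpha k^3/|y|.$$
To see this, take $|y|=1$ and $\omega(t)=\omega_{y+tv}$. Its first three derivatives at $0$ are bounded, and $\omega'\perp\omega$. The first derivative of $\omega^{\otimes k}$ is a sum of $k$ orthogonal tensors, so it has norm at most $\sqrt k$. The second consists of $k$ terms containing $\omega''$, and twice a sum of $\binom k2$ orthogonal tensors containing $\omega'$ in two positions. So it has norm $O(k)$. The third is trivially $O(k^3)$. The product rule and polarization prove the claim.

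Now $\|\xi\|_x=\sup|\langle\xi,z(r,v)\rangle|$ over $r>0$ and $|v|=1$, where
$$z(r,v)=r^{-2}\big(\Phi(x+rv)-\Phi(x)-r\,\partial_v\Phi(x)\big).$$
The derivative bounds give
$$|z|\le \mathsf M/2,\qquad|z(r,v)-z(r,v')|\le \mathsf M|v-v'|,\qquad|r\,\partial_rz|\le2\mathsf M .$$
They also give $|z-\frac12\partial_v^2\Phi(x)|\le C\mathsf Mk^2r$ for $r\le1/2$, and $|z-\Phi(v)|\le C\mathsf M/r$ for $r\ge1$.

Take an $\epsilon$-net of the sphere for $v$, and an $\epsilon$-grid for $\log r$ over $r\in[\epsilon/(2k^2),1/\epsilon]$. Since $k\le d$, this covers the set of all $z(r,v)$ by $(C/\epsilon)^{2d}$ balls of radius $C\mathsf M\epsilon$. By Fact 4, $\|\xi\|_x\le C\mathsf M\sqrt d\le C'\beta\lambda$ with probability at least $1-e^{-2d}$. Choose $\beta<1/(4C')$. ∎

## D. Proof of Theorem 4

Let $A$ be a large absolute constant, and let $p=C_2\log n$, where $C_2$ is large in terms of $A$. Since $n\le e^{cd}$, we can split the coordinates into blocks whose sizes lie in $[Ap,3Ap]$. Our densities are products over blocks. The first three steps concern one block, of size $m$.

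Put $b=\sqrt{m/200}$ and $\psi(x)=(|x|/b)^p$. Let $K\subset\mathbb R^m$ be the intersection of a Poisson process of slabs $\{x:|\langle w,x\rangle|\le t\}$. The intensity is $\tau\,\gamma(dw)\,pt^{p-1}dt$, where $\tau$ is chosen so that $\tau\int|\langle w,x\rangle|^p\gamma(dw)=\psi(x)$. Then
$$P(x_1,\dots,x_n\in K)=e^{-\Psi(x)},\qquad\Psi(x)=\tau\int\max_i|\langle w,x_i\rangle|^p\,\gamma(dw).$$

As a prior, take the Poisson law reweighted by $\gamma(K)^n$. Given $K$, draw $X_1,\dots,X_n$ from $\gamma_K=\gamma(\cdot\mid K)$. The marginal law $\mathsf P$ of the sample has density proportional to $\exp(-\sum_i|x_i|^2/2-\Psi(x))$. Given the sample, the slabs form the original Poisson process restricted to slabs that contain every $X_i$.

**First step: the sample looks spherical.** Let $q\propto e^{-|x|^2/2-\psi(x)}$ and $\mathsf Q=q^{\otimes n}$. Integration by parts and the homogeneity of $\Psi$ and $\psi$ give
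$$E_{\mathsf P}\Psi\le nm/p\le3An,\qquad E_q\psi\le m/p.$$
Since $\psi(X_1)\le\Psi$, the $L_p$ norm of $|X_1|$ is at most $(3An)^{1/p}b\le1.01b$. By Fact 1 applied given $(K,X_1)$, the $L_p$ norm of $\langle X_1,X_2\rangle$ is at most $C\sqrt p\,b$. For large $A$, the $L_{p/2}$ norm of $|X_1\pm X_2|^2/4$ is therefore at most $0.6b^2$. That is,
$$E\,\psi\big((X_1\pm X_2)/2\big)\le0.6^{p/2}.$$

Let $T=\sum_i\psi(x_i)-\Psi(x)\ge0$. For nonnegative numbers, $\sum y_i-\max y_i\le\sum_{i<j}\min(y_i,y_j)$. For real numbers, $\min(|y|,|y'|)\le\frac12\max_\pm|y\pm y'|$. Hence
$$T\le\sum_{i<j}\sum_\pm\psi\big((x_i\pm x_j)/2\big).$$
Since $d\mathsf P/d\mathsf Q=e^T/E_{\mathsf Q}e^T$, we have $\mathrm{KL}(\mathsf P\|\mathsf Q)\le E_{\mathsf P}T\le n^20.6^{p/2}\le e^{-p/5}$. Pinsker's inequality gives
$$d_{TV}(\mathsf P,\mathsf Q)\le e^{-p/10}.\tag{11}$$

**Second step: most bodies are regular.** The covariance of $q$ is $s\,\mathrm{Id}$, where $s\le(m/p)^{2/p}b^2/m\le1.03/200$. Let $\Sigma_K$ be the covariance of $\gamma_K$. Consider the function
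$$\langle x_1x_1^T-s\,\mathrm{Id},\ x_2x_2^T-s\,\mathrm{Id}\rangle.$$
It has mean $0$ under $\mathsf Q$, and mean $E\|\Sigma_K-s\,\mathrm{Id}\|_{HS}^2$ under $\mathsf P$. Its second moment is at most $Cm^4$ under both laws. By (11) and Cauchy–Schwarz,
$$E\|\Sigma_K-s\,\mathrm{Id}\|_{HS}^2\le Cm^2e^{-p/20}.$$
So for large $C_2$, we have $\Sigma_K\preceq\mathrm{Id}/100$ with probability at least $0.99$.

The expected number of slabs that do not contain the centered ball of radius $b_0$ is at most
$$\tau b_0^p\int|w|^p\gamma(dw)\le(C\sqrt A\,b_0/b)^p.$$
This is below $0.01$ for some $b_0=c\sqrt m$.

Call $K$ *regular* if it contains this ball and $\Sigma_K\preceq\mathrm{Id}/100$. Conditioning the prior on regularity changes $\mathsf P$ by at most $0.02$ in total variation.

**Third step: regular bodies carry much information.** Let $K$ be regular, let $X\sim\gamma_K$ have density $f$, and put $r^2=1/(\kappa-1)$. Let $Y$ be $X$ plus independent $N(0,r^2\mathrm{Id})$ noise, and let $g_K$ be its density. By Fact 1, $-\nabla^2\log g_K$ lies between $\mathrm{Id}/(1+r^2)$ and $\mathrm{Id}/r^2$. The ratio of these bounds is $\kappa$.

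Let $\nu$ be the outer normal of $K$. The divergence theorem gives $\int_{\partial K}\langle x,\nu\rangle f=m-E|X|^2\le m$, and $\langle x,\nu\rangle\ge b_0$ on $\partial K$. So the distributional gradient of $f$ has total mass at most $E|X|+m/b_0\le C\sqrt m$. Averaging over the noise,
$$d_{TV}(X,Y)\le\delta:=C_3r\sqrt m .$$

Fix a unit vector $u$. Given the projection of $X$ on $u^\perp$, the variable $\langle u,X\rangle$ is standard normal conditioned to an interval. With probability at least $1/2$, its conditional second moment is at most $0.02$.

In that case the interval lies in $[-1,1]$. Indeed, if it contained a point above $1$, it would either lie in $[1/2,\infty)$ or contain $[1/2,1]$. The second moment would then be at least $\gamma([1/2,1])/4>0.03$. The case of a point below $-1$ is symmetric.

On such an interval, the conditional density is at least $e^{-1/2}$ divided by the length. It follows that
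$$P(X+tu\notin K)\ge\tfrac12e^{-1/2}\,\tfrac t2\ge t/7\qquad(0\le t\le1).$$

Take $t=35\delta$, which is at most $1$ because $\kappa\ge C\log n$. Then $P(Y\notin K)\le\delta$ and $P(Y+tu\notin K)\ge4\delta$. Hence
$$\delta\le\int\Big(\sqrt{g_K(y)}-\sqrt{g_K(y-tu)}\Big)^2dy\le\frac{t^2}4\,u^T\mathcal I_{g_K}u .$$
Therefore $\mathcal I_{g_K}\succeq c\sqrt{\kappa/\log n}\,\mathrm{Id}$.

Let $\mathcal F$ consist of the products over blocks of such densities $g_K$. This proves (A).

**Fourth step: proof of (B).** The Fisher information of $q$ in each coordinate is
$$1+\frac{E_q\operatorname{tr}\nabla^2\psi}{m}=1+\frac{p(p+m-2)}{mb^2}\,E_q\psi^{1-2/p}\le1+\frac{p+m}{b^2}\le C.$$
So shifting one coordinate of all the observations by $h=c/\sqrt n$ changes $\mathsf Q$ by at most $0.1$ in total variation.

Use the conditioned prior independently in each block. By (11) and the second step, the same shift changes the marginal law of the sample by at most $1/2$. Adding the noise cannot increase this distance. Fact 5 on $\{0,h\}^d$ gives risk at least $dh^2/16$, which proves (B).

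**Fifth step: proof of (C).** In each block, the Hessians $\nabla^2V(Z_i)$ lie between $\mathrm{Id}/2$ and $\kappa\,\mathrm{Id}$. Their mean is at least $\mu\,\mathrm{Id}$, where $\mu=c\sqrt{\kappa/\log n}$. Take $\kappa=c'n^2/(\log n)^3$, with $c'$ so small that $n\mu/\kappa\ge16\log n$. Then $\mu$ is of order $n/(\log n)^2$.

By Fact 6, the sum of the block Hessians is at least $(n\mu/2)\,\mathrm{Id}$, except with probability $m/n^2$. The expected norm of its inverse is thus at most
$$\frac2{n\mu}+\frac{2m}{n^3}\le\frac{C(\log n)^2}{n^2}.$$
The first inequality of Proposition 1 completes the proof. ∎

## E. Technical facts

**Fact 1** (Brascamp and Lieb, 1976, and standard consequences). Let $Z$ have density $e^{-U}$.

- If $U$ is strongly convex with Lipschitz gradient, then $\operatorname{Var}F(Z)\le E\langle(\nabla^2U)^{-1}\nabla F,\nabla F\rangle$.
- If $U-t|x|^2/2$ is convex, with the value $+\infty$ allowed, then $\operatorname{Var}F(Z)\le t^{-1}E|\nabla F|^2$.
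- If this holds with $t=1$ and $U$ is even, then $E|\langle u,Z\rangle|^q\le(Cq)^{q/2}$ for unit $u$ and $q\ge1$.
- If it holds with $t=1$ and $Y$ is $Z$ plus independent $N(0,s\,\mathrm{Id})$ noise, then the law of $Z$ given $Y$ has $t=1+1/s$. The negative log-density of $Y$ has Hessian $\mathrm{Id}/s-\operatorname{Cov}(Z\mid Y)/s^2$, which lies between $\mathrm{Id}/(1+s)$ and $\mathrm{Id}/s$.

**Fact 2** (Carbery and Wright, 2001). Under any log-concave probability measure, a polynomial $p$ of degree at most $k$ satisfies $\|p\|_q\le(Cq)^k\|p\|_2$ for $q\ge2$.

**Fact 3** (van Trees inequality; Gill and Levit, 1995). Suppose a location family with parameter $\theta\in\mathbb R^d$ has a positive $C^1$ density and finite information matrix $\mathcal J$. Then every estimator satisfies $\sup_\theta E|\hat\theta-\theta|^2\ge d^2/\operatorname{tr}\mathcal J$. The same argument, applied coordinatewise in an eigenbasis of $\mathcal J$, gives the bound $\operatorname{tr}\mathcal J^{-1}$.

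**Fact 4** (Dudley's bound and Gaussian concentration). Suppose a set $\mathcal T$ lies in the centered ball of radius $\mathsf M$. Suppose also that for each $\epsilon\in(0,1)$ it can be covered by $(C/\epsilon)^{2d}$ balls of radius $\mathsf M\epsilon$. Then, for standard Gaussian $\xi$ and a constant $C'$ depending only on $C$,
$$P\Big(\sup_{z\in\mathcal T}|\langle\xi,z\rangle|>C'\mathsf M\sqrt d\Big)\le e^{-2d}.$$

**Fact 5** (Assouad's lemma). Suppose laws indexed by $\theta\in\{0,h\}^d$ are within total variation distance $1/2$ whenever their indices differ in one coordinate. Then every estimator satisfies $\max_\theta E|\hat\theta-\theta|^2\ge dh^2/16$.

**Fact 6** (Tropp, 2012). Let $H_1,\dots,H_n$ be i.i.d. $m\times m$ matrices with $0\preceq H_i\preceq\kappa\,\mathrm{Id}$ and $EH_i\succeq\mu\,\mathrm{Id}$. Then
$$P\Big(\lambda_{\min}\Big(\sum_iH_i\Big)\le n\mu/2\Big)\le me^{-n\mu/(8\kappa)}.$$
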